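# LexBFS beyond local decomposability, and maximum cliques of even-hole-free graphs in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Charbit, Trotignon and Vušković proved that every LexBFS ordering of a locally $\mathcal F$-decomposable graph is an $\mathcal F$-elimination ordering. They deduced an $O(nm)$ algorithm for maximum weight clique in even-hole-free graphs. We prove their theorem under a strictly weaker hypothesis. For even-hole-free graphs we also strengthen its conclusion: every LexBFS ordering is transitive on the earlier neighbours of each vertex. From this we obtain a deterministic $O(n+m)$ algorithm for maximum weight clique in even-hole-free graphs.

## 1. Introduction

Graphs are finite and simple, with $n$ vertices and $m$ edges, and are given by adjacency lists. Vertex weights are non-negative, and can be added and compared in constant time. A *hole* is an induced cycle of length at least four. A graph is *chordal* if it has no hole.

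Given an ordering $<$ of $V(G)$, let $L(z)$ be the set of neighbours of $z$ that precede $z$, and let $L[z]=L(z)\cup\{z\}$. Throughout, $\mathcal F$ is a set of non-complete graphs. The ordering is an *$\mathcal F$-elimination ordering* if no $L(z)$ contains an induced copy of a member of $\mathcal F$.

### Previous results

A graph $G$ is *locally $\mathcal F$-decomposable* [1, 8] if the following holds. For every vertex $v$, every induced copy $F\subseteq N(v)$ of a member of $\mathcal F$, and every component $C$ of $G-N[v]$, some vertex of $F$ has a non-neighbour in $F$ and no neighbour in $C$. The main theorem of [1], which builds on Berry and Bordat [2], is the following.

**Theorem A** [1]. *Every LexBFS ordering of a locally $\mathcal F$-decomposable graph is an $\mathcal F$-elimination ordering.*

The underlying result of [2] was later extended to LexDFS [13], and Theorem A was applied to further classes in [9].

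The principal application of Theorem A is to even-hole-free graphs. Da Silva and Vušković [6] proved that these graphs are locally hole-decomposable, and found a maximum weight clique in time $O(n^2m)$. By Theorem A, every $L(z)$ in a LexBFS ordering is chordal, which gives time $O(nm)$ [1]. To my knowledge this is the best published bound. We will also use the following result.

**Theorem B** (Chudnovsky and Seymour [4]). *Every non-null even-hole-free graph has a vertex whose neighbourhood is the union of two cliques.*

With Theorem B and triangle listing [3], the algorithm of [1] can be run in time $O(n+\omega(G)m)$. This is still cubic on dense graphs.

### New results

Let $C\subseteq V(G)\setminus N[v]$ be connected, and let $s\in C$. For $y\in N(v)$, let $d_{C,s}(y)$ be the distance from $s$ to $y$ in $G[C\cup\{y\}]$. Call $F\subseteq N(v)$ *balanced at $v$* if $C$ and $s$ can be chosen so that, for all distinct non-adjacent $y,y'\in F$, the values $d_{C,s}(y)$ and $d_{C,s}(y')$ are finite and differ by at most one.

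**Theorem 1.** *Suppose that no induced copy of a member of $\mathcal F$ is balanced at a vertex of $G$. Then every LexBFS ordering of every induced subgraph of $G$ is an $\mathcal F$-elimination ordering. For bipartite $G$, the converse also holds.*

Local decomposability says that one of the relevant distances is always infinite. So Theorem 1 contains Theorem A, and Section 3 shows that it is strictly stronger.

For even-hole-free graphs, a finer analysis of path lengths gives a stronger conclusion.

**Theorem 2.** *Let $<$ be a LexBFS ordering of an even-hole-free graph. If $a<b<c$ lie in $L(z)$ and $ab,bc$ are edges, then $ac$ is an edge. In particular, every $L(z)$ induces a chordal comparability graph, transitively oriented by $<$.*

Even the existence of one vertex whose neighbourhood is a comparability graph cannot be obtained by applying Theorem A to this class (Proposition 7).

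**Theorem 3.** *A maximum weight clique of an even-hole-free graph can be found deterministically in $O(n+m)$ time and space. Within the same bounds one can compute the maximum weight of a clique through each vertex, the set of simplicial vertices, and the number of triangles.*

Theorem 3 assumes that the input is even-hole-free. The slower algorithm of [1] also handles 4-hole-free odd-signable graphs, and on arbitrary input it either succeeds or certifies non-membership. I do not claim those two features in linear time.

Section 6 treats the other classes for which [1] gives an $O(nm)$ clique algorithm.

## 2. Preliminaries on LexBFS

A LexBFS ordering is a breadth-first ordering and can be computed in linear time [10]. For $u<v$, let $\delta(u,v)$ be the first vertex before $u$ that is adjacent to exactly one of $u,v$. If there is no such vertex, $\delta(u,v)$ is undefined. The selection rule of LexBFS says:

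> If $\delta(u,v)$ is defined, then it is adjacent to $u$ and not to $v$.

In particular, if $w<u<v$ and $w$ is adjacent to $v$ but not to $u$, then $\delta(u,v)$ is defined and $\delta(u,v)<w$.

**Lemma 4.** *Let $u<u'<z$. If $\delta(u',z)$ is defined and precedes $u$, then $\delta(u,z)$ is defined and $\delta(u,z)\le\delta(u',z)$.*

*Proof.* Put $d=\delta(u',z)$. If the conclusion fails, then $u$ and $z$ have the same neighbours up to and including $d$. Hence $d=\delta(u,u')$. But $d$ is adjacent to $u'$, a contradiction. ∎

The next lemma is a form of the known prior path lemma; see [5] and [1, Lemma 2.3].

**Lemma 5.** *If $u<v<w$ and $uw\in E(G)$, then there is an induced $u$–$v$ path whose internal vertices precede $u$ and are non-adjacent to $w$.*

*Proof.* Use induction on the position of $u$. We may assume $uv\notin E(G)$, so $d=\delta(v,w)<u$. Applying induction to $d<u<v$ gives a $d$–$u$ path whose internal vertices precede $d$ and are non-adjacent to $v$. By the definition of $d$, they are also non-adjacent to $w$. Add the edge $dv$, and take a shortest $u$–$v$ path within the resulting vertex set. ∎

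## 3. Proof of Theorem 1

**Lemma 6.** *In a LexBFS ordering of any graph, each $L(z)$ is a clique or is balanced at $z$.*

*Proof.* Assume that $L(z)$ is not a clique. For $u<z$, write $p(u)=\delta(u,z)$. We first observe:

$$\text{if } y,y'\in L(z) \text{ are distinct and non-adjacent, then } p(y) \text{ is defined and } p(y)<y'. \tag{1}$$

If $y'<y$, this follows from the selection rule. If $y<y'$, then $p(y')<y$, so $p(y)$ is defined by Lemma 4, and $p(y)<y<y'$.

Let $e$ be the last vertex of $L(z)$ with a non-neighbour in $L(z)$. Let $s$ be the last vertex with $s\le e$ for which $p(s)$ is undefined. It exists because the first vertex of the ordering qualifies, and $s<e$ by (1).

By Lemma 4, we have $s\le p(u)<u$ for every $u$ in the interval $(s,e]$. Moreover, $p$ is non-decreasing on this interval. Indeed, for $u<u'$, either $p(u')\ge u>p(u)$ or Lemma 4 applies.

The vertex $s$ is the image under $p$ of its successor, so $s\notin N[z]$. Put $C=[s,e]\setminus N[z]$. For $u\in[s,e]$, the sequence $u,p(u),p(p(u)),\dots$ is a path to $s$, and all its vertices except possibly $u$ lie in $C$. So $C$ is connected. Let $h(u)$ be the length of this path. Since $p$ is non-decreasing, so is $h$, by induction.

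Let $u\in(s,e]$. Every neighbour of $u$ before $p(u)$ is adjacent to $z$. Thus each neighbour $w\in C$ of $u$ satisfies $w\ge p(u)$, and hence $h(w)\ge h(u)-1$. It follows that $h(u)$ is the distance from $s$ to $u$ in $G[C\cup\{u\}]$.

Now let $y,y'\in L(z)$ be distinct and non-adjacent. If both precede $s$, then both are adjacent to $s$, because $p(s)$ is undefined. Both distances are then 1.

Otherwise we may assume $y>s$. By (1), $y'>p(y)\ge s$, so both vertices lie in $(s,e]$ and $h(y')\ge h(p(y))=h(y)-1$. By symmetry $h(y)\ge h(y')-1$. ∎

*Proof of Theorem 1.* A subset of a balanced set is balanced. A set that is balanced in an induced subgraph is balanced in $G$. Since no member of $\mathcal F$ is complete, the first assertion follows from Lemma 6.

For the converse, let $G$ be bipartite, and let a copy $F$ of a member of $\mathcal F$ be balanced at $v$, with witnesses $C,s$. Then $F$ is stable and $|F|\ge2$. The distances $d_{C,s}(y)$ for $y\in F$ all have the same parity, so they have a common value $D$.

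For each $y\in F$, take a shortest $s$–$y$ path in $G[C\cup\{y\}]$. Let $G'$ be induced by these paths and $v$. In $G'$, the vertex $v$ is at distance $D+1$ from $s$, and every other vertex is at distance at most $D$. So a LexBFS of $G'$ from $s$ ends at $v$, with $L(v)=F$. ∎

**The hypothesis is strictly weaker.** Let $S_3$ be the edgeless graph on three vertices. Take any graph and replace its $i$th edge by a path of length $2^i$, for $i=1,2,\dots$. Distinct paths between two original vertices now have distinct even lengths.

Suppose that an $S_3$ is balanced at $v$. Then $v$ is an original vertex, and there are three distinct $s$–$v$ paths whose lengths pairwise differ by at most one. Two of them coincide up to their first original vertex (possibly $s$ itself). Their lengths therefore differ by at least two, a contradiction.

So every graph has a subdivision to which Theorem 1 applies with $\mathcal F=\{S_3\}$. In contrast, no graph containing an induced subdivision of $K_{2,3}$ is locally $\{S_3\}$-decomposable.

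## 4. Proof of Theorem 2

Suppose that $a<b<c$ lie in $L(z)$, with $ab,bc\in E(G)$ and $ac\notin E(G)$.

A *link* is a path of length at least two between two of $a,b,c$ whose interior avoids $N[z]$, and which has no chord except possibly the edge between its ends. An $a$–$c$ link forms a hole with $z$. Any other link of length at least three forms a hole with the edge between its ends. Hence:

$$\text{every } a\text{–}c \text{ link has odd length, and every } a\text{–}b \text{ or } b\text{–}c \text{ link has even length.} \tag{2}$$

**Three interleaved paths.** Put $x_0=z$, $x_1=c$, $x_2=b$, $x_3=a$ and $x_4=\delta(c,z)$. Since $a$ is adjacent to $z$ but not to $c$, the vertex $x_4$ is defined and $x_4<x_3$.

Suppose that $x_j=\delta(x_{j-3},x_{j-4})$ has been defined, where $j\ge4$. If $x_j$ is adjacent to $x_{j-2}$, stop. Otherwise $x_j$ is adjacent to $x_{j-3}$ but not to $x_{j-2}$, so we can define
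$$x_{j+1}=\delta(x_{j-2},x_{j-3})<x_j .$$
The sequence is decreasing, so it stops at some $x_t$ with $t\ge4$. It has the following properties.

* **(P1)** For $1\le i\le t-3$, the vertices $x_0,\dots,x_i$ have the same neighbours before $x_{i+3}$.
* **(P2)** For $4\le j\le t$, the vertex $x_j$ is adjacent to $x_{j-3}$ and to none of $x_0,\dots,x_{j-4}$.
* **(P3)** For $4\le j\le t$, the vertex $x_j$ is adjacent to $x_{j-2}$ if and only if $j=t$.
* **(P4)** For $4\le j\le t$, the vertex $x_j$ is not adjacent to $x_{j-1}$.

For (P1), note that for $1\le j\le i$ the vertices $x_j$ and $x_{j-1}$ have the same neighbours before $x_{j+3}$, and $x_{j+3}\ge x_{i+3}$. Property (P2) follows from the definition of $x_j$ and, when $j\ge5$, from (P1) with $i=j-4$. Property (P3) is the stopping rule.

For $j\ge1$, let $P_j$ be the path $x_j,x_{j-3},x_{j-6},\dots$ ending in $\{x_1,x_2,x_3\}$. It has length $\lfloor (j-1)/3\rfloor$. It ends at $c$, $b$ or $a$ according as $j\equiv1$, $2$ or $0\pmod 3$.

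To prove (P4), take a smallest $j$ for which it fails. By (P2), (P3) and minimality, the paths $P_j$ and $P_{j-1}$ and the edge $x_jx_{j-1}$ form a link. The edge $x_tx_{t-2}$ is not a chord, since this would require $j=t$, and then $x_{t-2}$ lies on neither path. If $j\equiv1\pmod3$, we have an $a$–$c$ link of even length. Otherwise $P_j$ and $P_{j-1}$ have equal lengths, and we have an $a$–$b$ or $b$–$c$ link of odd length. Both contradict (2). This proves (P4).

**Closing the paths.** Apply Lemma 5 to $x_t<x_{t-1}<x_{t-2}$. We obtain an induced path $Q$ from $x_t$ to $x_{t-1}$ whose internal vertices precede $x_t$ and are non-adjacent to $x_{t-2}$. Put $W=\{x_0,\dots,x_{t-3}\}$. By (P1), each internal vertex of $Q$ is adjacent to all of $W$ or to none of $W$.

*Case 1: some internal vertex of $Q$ is adjacent to all of $W$.* Let $q$ be the one closest to $x_t$ along $Q$. Let $Q'$ be the subpath from $x_t$ to $q$, of length $\ell\ge1$.

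The vertex $x_{t-2}$ has a neighbour $w\in\{x_0,\dots,x_{t-4}\}$: take $w=z$ if $t\le5$, and $w=x_{t-5}$ otherwise. By (P2), $w$ is not adjacent to $x_t$. So $Q'$, $w$ and $x_{t-2}$ form a hole of length $\ell+3$. Hence $\ell$ is even. But then $Q'$ and $x_{t-3}$ form a hole of even length $\ell+2$, a contradiction.

*Case 2: no internal vertex of $Q$ has a neighbour in $W$.* Let $R=P_{t-1}\cup Q$. This is a path from one of $a,b,c$ to $x_t$. Extend $R$ by the edge $x_tx_{t-2}$ and the path $P_{t-2}$ to obtain $R_1$. Extend $R$ by the edge $x_tx_{t-3}$ and the path $P_{t-3}$ to obtain $R_2$.

The interior of $Q$ has no neighbour among $x_0,\dots,x_{t-2}$. Together with (P2)–(P4), this shows that $R_1$ and $R_2$ are links. Their ends and lengths compare as follows.

| $t \bmod 3$ | ends of $R_1$ | ends of $R_2$ | length of $R_1$ minus length of $R_2$ |
|---|---|---|---|
| 0 | $b,c$ | $b,a$ | 1 |
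| 1 | $a,b$ | $a,c$ | 0 |
| 2 | $c,a$ | $c,b$ | 0 |

Every row contradicts (2).

Thus $<$ orients $G[L(z)]$ transitively. A comparability graph has no odd hole, and $G$ has no even hole, so $G[L(z)]$ is chordal. ∎

A *split graph* is a graph whose vertex set can be partitioned into a clique and a stable set. The *net*, a triangle with a pendant edge at each vertex, is a split graph that is not a comparability graph. So Theorem 2 gives every even-hole-free graph a $\{\text{net}\}$-elimination ordering. The next proposition shows that Theorem A does not.

**Proposition 7.** *For every non-complete split graph $F$, some even-hole-free graph is not locally $\{F\}$-decomposable.*

*Proof.* Partition $V(F)$ into a clique $K$ and a stable set $I\ne\emptyset$. For each $i\in I$, add new vertices $p_i,q_i$, and join $p_i$ to $q_i$, to $i$ and to all of $N_F(i)$. Make $K\cup\{q_i:i\in I\}$ a clique. Finally add a vertex $z$ with neighbourhood $V(F)$, and call the result $G$.

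The graph $G-N[z]$ is connected, and every vertex of $F$ has a neighbour in it. So $G$ is not locally $\{F\}$-decomposable.

The graph $G-z$ is chordal: the vertices of $I$, and then the vertices $p_i$, can be deleted as simplicial vertices, leaving a clique. So every hole contains $z$, and hence a path $z,i,p_i,q_i$ with $i\in I$. It closes either through one vertex of $K$, or through $q_j,p_j,j$ for some $j\in I$. Its length is 5 or 7. ∎

## 5. The linear-time algorithm

By Theorems 2 and B, Theorem 3 is the case $k=2$ of the following statement.

**Theorem 8.** *Let $G$ be given with an ordering $<$ such that every $G[L(z)]$ is chordal and transitively oriented by $<$. Let $k\ge1$, and suppose that every non-null induced subgraph of $G$ has a vertex whose neighbourhood in it contains no stable set of size $k+1$. Then the problems of Theorem 3 can be solved in $O(k(n+m))$ time and space.*

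The graphs $G[L(z)]$ can have $\Theta(n^3)$ edges in total, so we cannot write them down. Instead we build a description of each one of size $O(|L(z)|)$, using the descriptions built for earlier vertices.

Write $u\prec v$ if $u<v$ and $uv\in E(G)$. Call a non-empty set $X$ *good* if $X\subseteq L[z]$ for some $z$. On a good set, $\prec$ is a partial order whose chains are the cliques, and $G[X]$ is chordal.

We bucket-sort all adjacency lists by $<$ and cross-link the two entries of each edge. Sets are stored as lists. To look up elements of a set, we load it into a scratch array indexed by $V(G)$ and clear it afterwards, at a cost proportional to its size.

### 5.1 Tight edges

An edge $xz$ with $x<z$ is *tight* if $x$ is a $\prec$-maximal element of $L(z)$. Equivalently, $x$ and $z$ have no common neighbour between them in the ordering. Put
$$D(x,z)=L[x]\cap L(z).$$

**Lemma 9.** *All tight edges $xz$ and their sets $D(x,z)$ can be computed in time $O(k(n+m))$. In particular, these sets have total size $O(k(n+m))$.*

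*Proof.* Let $\sigma(v)$ be the least power of two that is at least $|L[v]|$. Then $\sum_v\sigma(v)\le2(n+m)$. Put
$$H(z)=\{x\in L(z):\sigma(x)\ge\sigma(z)\}.$$
Call an edge $xz$ with $x<z$ *heavy* if $x$ is a $\prec$-maximal element of $H(z)$. We claim that
$$\sum_{xz\text{ tight or heavy}}\min\{\sigma(x),\sigma(z)\}\le 10k(n+m). \tag{3}$$

The argument is in the style of Chiba and Nishizeki [3]. For the analysis only, repeatedly delete a vertex whose remaining neighbourhood has no stable set of size $k+1$. Charge each term of (3) to the end $v$ that is deleted first. Each term charged to $v$ is at most $\sigma(v)$.

Consider the tight edges with later end $v$, the tight edges with earlier end $v$, and the heavy edges with later end $v$. In each of these three families the other ends are pairwise non-adjacent. So each family charges at most $k\sigma(v)$ to $v$.

There remain the heavy edges $vz$ with $v<z$. Such an edge contributes $\sigma(z)\le\sigma(v)$. If $vz$ and $vz'$ are heavy, $v<z<z'$ and $\sigma(z)=\sigma(z')$, then $z$ and $z'$ are non-adjacent; otherwise $v\prec z\in H(z')$. So at most $k$ such edges are charged to $v$ for each value of $\sigma(z)$. Summing over the powers of two gives a charge of at most $2k\sigma(v)$. This proves (3).

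The algorithm keeps a flag on every edge, initially unset. To *process* an edge $xz$ with $x<z$, we compute and store $L(x)\cap L(z)$, and flag $yz$ for every $y$ in this set. We make two passes.

1. Take the vertices $x$ in decreasing order. Load $L(x)$. For each $z$ such that $x\in H(z)$ and $xz$ is unflagged, process $xz$ by scanning $L(z)$.
2. For each $z$, load $L(z)$ with pointers to the corresponding edges. Take the vertices $x\in L(z)\setminus H(z)$ in decreasing order. If $xz$ is unflagged, process it by scanning $L(x)$.

The first pass processes exactly the heavy edges. Indeed, a heavy edge is never flagged in this pass. Any non-maximal $x\in H(z)$ satisfies $x\prec x'$ for some maximal $x'\in H(z)$, by transitivity. So $xz$ is flagged before $x$ is reached.

A tight edge is never flagged, so it is processed in one of the passes. If $xz$ is not tight, then $x\prec x'$ for some tight edge $x'z$ with $x'<z$. So $xz$ is flagged, and this happens before the second pass could process it.

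Hence the second pass processes only tight edges, and the edges left unflagged are exactly the tight ones. In both passes, processing $xz$ costs $O(\min\{\sigma(x),\sigma(z)\})$. The time bound follows from (3). ∎

### 5.2 Models

Let $X$ be good. For $y\in X$, write
$${\downarrow}y=\{w\in X:w\preceq y\},\qquad {\uparrow}y=\{w\in X:w\succeq y\}.$$
Let $A(X)$ be the set of $y$ for which ${\downarrow}y$ is a chain, and let $B(X)=X\setminus A(X)$. The set $A(X)$ is closed downwards.

If $y\in B(X)$, then ${\uparrow}y$ is a chain. Otherwise, two incomparable elements below $y$ and two above $y$ would induce a 4-hole. This kind of splitting is familiar from the study of cycle-free orders; see Ma and Spinrad [7].

Define a rooted forest $\Phi$ on $X$ as follows. The parent of $y\in A(X)$ is the greatest element of ${\downarrow}y\setminus\{y\}$. The parent of $y\in B(X)$ is the least element of ${\uparrow}y\setminus\{y\}$. If the relevant set is empty, $y$ is a root.

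Let $\Phi[y]$ consist of $y$ and its ancestors, and put $\Phi[\mathrm{nil}]=\emptyset$. So $\Phi[y]={\downarrow}y$ on $A(X)$, and $\Phi[y]={\uparrow}y$ on $B(X)$.

Let $K$ be a maximal chain. Let $u$ be the greatest element of $K\cap A(X)$, and let $v$ be the least element of $K\cap B(X)$, or nil if there is none. Then $\Phi[u]\cup\Phi[v]$ is a chain containing $K$, so
$$K=\Phi[u]\cup\Phi[v].$$
We call $(u,v)$ the *label* of $K$.

A *clique tree* is a tree whose nodes $t$ correspond to the maximal cliques $K_t$, such that the nodes containing any given vertex form a subtree. It is classical that a chordal graph has a clique tree, and has no more maximal cliques than vertices.

A *model* of $X$ consists of the partition $(A(X),B(X))$, the forest $\Phi$, and a clique tree $T$ of $G[X]$ in which each node stores only its label. A model has size $O(|X|)$. Each of the following operations takes time $O(|X|)$.

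**Weights.** Summing from the roots of $\Phi$ gives the weight and size of every $\Phi[y]$, and hence of every maximal clique.

**Tops.** Root $T$, and let $\operatorname{top}(y)$ be the node closest to the root that contains $y$. To find all tops, visit $T$ in preorder. At a node with label $(u,v)$, climb in $\Phi$ from $u$ and from $v$, stopping at vertices that have already been seen. The newly seen vertices have this node as their top.

If $S$ is a non-empty clique, its tops all lie on the path from the root to a node containing $S$. Therefore:
$$\text{the deepest of the nodes } \operatorname{top}(y),\ y\in S,\text{ contains } S. \tag{4}$$

**Adding a greatest element $x$.** If $X$ is a chain, put $x$ in $A$, with the old greatest element as its parent. The only label becomes $(x,\mathrm{nil})$. Otherwise put $x$ in $B$, make it the parent of the old roots in $B$, and replace each nil in a label by $x$.

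### 5.3 Restricting a model

**Lemma 10.** *Given a model of $X$ and non-empty sets $Y_1,\dots,Y_r\subseteq X$, one can compute models of all the $Y_i$ in total time $O(|X|+\sum_i|Y_i|)$.*

*Proof.* We use the following routine. Suppose we have a rooted forest and, for each $i$, a set of marked nodes and a list of query nodes. One depth-first traversal, keeping a stack of marked ancestors for each $i$, finds the nearest $i$-marked ancestor of every $i$-query. It can do so with or without counting a node as its own ancestor. The time is linear in the size of the forest plus the total number of marks and queries.

Compute the tops in $T$. We describe three steps for one set $Y=Y_i$. Step 1 is done for all $i$ simultaneously by the routine. Steps 2 and 3 take time $O(|Y|)$.

*Step 1: restrict $\Phi$ and $T$.* Let $\Phi'$ be the forest on $Y$ in which the parent of a vertex is its nearest proper $\Phi$-ancestor in $Y$. In the same way, obtain from $T$ a forest $T'$ on $\{\operatorname{top}(y):y\in Y\}$.

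For a node $t$ of $T'$ with label $(u,v)$, let $u'$ and $v'$ be the first vertices of $Y$ on the paths from $u$ and from $v$ to their roots in $\Phi$, or nil if there is none. Then
$$K'_t:=K_t\cap Y=\Phi'[u']\cup\Phi'[v'].$$
For each $y\in Y$, the nodes of $T'$ containing $y$ form a subtree rooted at $\operatorname{top}(y)$. By (4), every clique of $G[Y]$ lies in some $K'_t$.

*Step 2: remove non-maximal cliques.* Each $K'_t$ contains a vertex with top $t$. So if $K'_t\subseteq K'_{t^*}$ and $t^*\ne t$, then $t^*$ is a descendant of $t$, and $K'_t\subseteq K'_c$ for the child $c$ of $t$ in $T'$ towards $t^*$. Thus the sets $K'_t$ are distinct, and $K'_t$ is non-maximal exactly when it is contained in the set of a child.

For a child $c$ of $t$ we have
$$|K'_c\cap K'_t|=|K'_c|-|\{y\in Y:\operatorname{top}(y)=c\}|.$$
All these sizes can be computed in time $O(|Y|)$, so each containment can be tested in constant time. Contract every non-maximal node into one child that contains it, and join the components of the resulting forest arbitrarily into a tree. This is a clique tree of $G[Y]$.

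*Step 3: recompute the partition, forest and labels.* The cover pairs of $(Y,\prec)$ are the pairs that are consecutive in some maximal chain. Hence they are exactly the edges of $\Phi'$, together with the pairs $(u',v')$ of surviving nodes in which neither entry is nil. So we know the Hasse diagram of $Y$, and it has $O(|Y|)$ edges.

A vertex lies in $A(Y)$ if and only if it covers no element, or covers exactly one element and that element lies in $A(Y)$. A topological traversal of the diagram therefore gives $A(Y)$, $B(Y)$ and the forest of $Y$.

Finally, $A(X)\cap Y\subseteq A(Y)$. So a surviving pair $(u',v')$ is already the correct label unless $v'\in A(Y)$. In that case the label consists of the greatest element of $A(Y)$ on $\Phi'[v']$, followed by its parent in $\Phi'$ (or nil). One traversal of $\Phi'$ from its roots finds this element for all $v'\in B(X)\cap A(Y)$. ∎

### 5.4 Gluing models

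A *join tree* of sets $D_1,\dots,D_r$ is a tree on $\{1,\dots,r\}$ in which, for every element $y$, the indices $i$ with $y\in D_i$ form a subtree. Tarjan and Yannakakis [11] showed that, if a family of non-empty sets has a join tree, then one can be found in time $O(\sum_i|D_i|)$.

**Lemma 11.** *Let $X$ be good, with maximal elements $x_1,\dots,x_r$, and let $D_i={\downarrow}x_i$. Given models of the $D_i$, one can compute a model of $X$ in time $O(\sum_i|D_i|)$.*

*Proof.* Each $D_i$ is closed downwards. So $A(D_i)=A(X)\cap D_i$, and vertices of this set have the same parent in the forests of $D_i$ and of $X$. If $y\in B(X)$, then ${\uparrow}y$ is a chain. So $y$ lies in exactly one $D_i$, and this $D_i$ contains ${\uparrow}y$. Hence the partition and the forest of $X$ are the unions of the given ones.

Each maximal chain of $X$ contains exactly one $x_i$. Those containing $x_i$ are exactly the maximal chains of $D_i$, with the same labels. It remains to connect the given clique trees $T_i$.

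The sets $D_i$ have a join tree. Indeed, in any clique tree of $G[X]$, the subtrees corresponding to $x_1,\dots,x_r$ partition the nodes, and contracting them gives a join tree. Compute a join tree $J$ by [11].

For each edge $ij$ of $J$, the set $S=D_i\cap D_j$ is a clique, since $x_i,x_j$ are non-adjacent and $G[X]$ has no 4-hole. Use (4) to find a node of $T_i$ and a node of $T_j$ that contain $S$, and join them by an edge. If $S$ is empty, use arbitrary nodes. In the resulting tree, the nodes containing any given vertex are connected, so it is a clique tree of $G[X]$.

To meet the time bound, root $J$. For each $j$, load $D_j$ and its tops once, and scan $D_i$ for each child $i$ of $j$. ∎

### 5.5 Proof of Theorem 8

Apply Lemma 9. Then take the vertices $x$ in increasing order, and do the following.

1. If $L(x)\ne\emptyset$, build a model of $L(x)$ by Lemma 11. The models needed are those of the sets $D(x',x)$ for tight edges $x'x$ with $x'<x$. They were built in step 3 for earlier vertices.
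2. Add $x$ as a greatest element to obtain a model of $L[x]$. If $L(x)=\emptyset$, use the one-vertex model.
3. By Lemma 10, build models of the sets $D(x,z)\subseteq L[x]$ for all tight edges $xz$ with $z>x$.

The total time is
$$O\Big(\sum_x|L[x]|+\sum_{xz\text{ tight}}|D(x,z)|\Big)=O(k(n+m)).$$

Every non-empty clique of $G$ lies in $L[x]$, where $x$ is its last vertex. So a heaviest node among all the models of the sets $L[x]$ is a maximum weight clique. Its vertices can be read from its label.

For the heaviest clique through each vertex, work in each model of a set $L[x]$. Record the weight of every node at the entries of its label, and propagate maxima towards the roots of $\Phi$. For each vertex, take the maximum over the models that contain it. With unit weights, $v$ is simplicial exactly when the result is $\deg(v)+1$.

Finally, the number of triangles is $\sum_x|E(G[L(x)])|$. In a model of $X$, let $\nu_t$ be the number of vertices with top $t$. By (4),
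$$|E(G[X])|=\sum_t\left[\binom{|K_t|}{2}-\binom{|K_t|-\nu_t}{2}\right],$$
which can be evaluated in time $O(|X|)$. This proves Theorem 8, and hence Theorem 3. ∎

## 6. The other $O(nm)$ bounds of [1]

Table 2 of [1] gives $O(nm)$ clique algorithms for three more classes. They are the class $\mathcal C_3$ of (2-wheel, prism, pyramid)-free graphs, its subclass $\mathcal C_5$, and the class $\mathcal C_2$ of 3-wheel-free graphs.

About $\mathcal C_3$ we need only the fact, proved in [1], that every $L(z)$ in a LexBFS ordering induces a complete multipartite graph.

**Proposition 12.** *A maximum weight clique of a graph in $\mathcal C_3$ can be found in time $O(n+m)$.*

*Proof.* Let $x$ be the last vertex of a non-empty $L(z)$. The part of $L(z)$ containing $x$ is $L(z)\setminus L(x)$; give it the name $x$. The other parts are the non-empty intersections of $L(z)$ with the parts of $L(x)$. They inherit their names, which by induction are vertices before $x$.

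Take the vertices $x$ in increasing order. Load the part names of $L(x)$, and scan every $L(z)$ whose last vertex is $x$. Each list is loaded once and scanned once. A heaviest clique of $L[z]$ consists of $z$ and a heaviest vertex from each part of $L(z)$. ∎

A *3-wheel* is a hole together with a vertex adjacent to three consecutive vertices of the hole, and possibly to others. In [1] it is asked whether $\mathcal C_2$ has a linear-time clique algorithm. The isolation technique of Valiant and Vazirani [12] shows that this would give near-linear triangle detection in all graphs.

**Proposition 13.** *If a maximum clique of a 3-wheel-free graph can be found in time $O(n+m)$, then triangles in arbitrary graphs can be detected in randomized time $O((n+m)\log^3n)$, with one-sided bounded error.*

*Proof.* By taking three copies of the vertex set, we may assume that the input is tripartite, with parts $V_1,V_2,V_3$. For each $j$ and each $1\le i\le\log_2(4n)$, independently form $V_j^i$ by keeping each vertex of $V_j$ with probability $2^{-i}$.

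Run the assumed algorithm on each of the $O(\log^3n)$ graphs induced by $V_1^{i_1}\cup V_2^{i_2}\cup V_3^{i_3}$, stopping it at its time bound. Accept if some run returns a triangle.

If $N\ge1$ and $2N\le2^i<4N$, then sampling an $N$-element set at rate $2^{-i}$ leaves exactly one element with probability at least $1/8$. Suppose that the input has a triangle. Apply this fact first to the vertices of $V_1$ that lie in triangles. Then apply it to the vertices of $V_2$ that lie in a triangle with the survivor, and then to the common neighbours in $V_3$ of the two survivors.

With probability at least $8^{-3}$, one of the sampled graphs has exactly one triangle. That graph is 3-wheel-free, since a 3-wheel has at least two triangles. So the algorithm finds the triangle. A constant number of repetitions completes the proof. ∎
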